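\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\bs}{\mathbb S}
\newcommand{\ee}{\mathbf e}
\newcommand{\LL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\tht}{\theta}
\newcommand{\sg}{\sigma}
\newcommand{\kp}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ey}{\frac{1}{2}}
\def\me#1{\langle\!\langle #1 \rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Hyperbolic solutions without blow-up]{Hyperbolic and bi-hyperbolic solutions in the anisotropic Kepler problem without blow-up}
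\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of G.~Yu's existence theorems for hyperbolic and bi-hyperbolic solutions of the anisotropic Kepler problem. The solutions are shortest paths of the Jacobi metric, and collisions are excluded without Sundman's estimates, blow-up or index theory. Both theorems on bi-hyperbolic solutions are obtained under weaker hypotheses. We also show that one case of the original theorem on hyperbolic solutions, concerning potentials that are constant on a great circle, is false in dimension three and higher.
\end{abstract}

\maketitle

\section{Introduction}

Consider a particle in $\rr^d$, $d\ge2$, moving according to
\begin{equation}\label{eq;main}
\ddot x=\nabla U(x),
\end{equation}
where, with $\bs$ denoting the unit sphere,
\begin{equation}\tag{U0}\label{U0}
U(x)=|x|^{-\al}U(x/|x|),\qquad 0<\al<2,\qquad U|_{\bs}\in C^2(\bs,(0,\infty)).
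\end{equation}
Solutions are always classical, so they avoid the origin, and their energy $h=\ey|\dot x|^2-U(x)$ will always be positive. The extreme values of $U|_{\bs}$ are denoted by $U_{\min}$ and $U_{\max}$. The basic example is Gutzwiller's problem \cite{Gutz73},
\begin{equation}\tag{U1}\label{U1}
U(x)=(m_1x_1^2+\dots+m_dx_d^2)^{-\al/2},\qquad m_i>0.
\end{equation}

Collision orbits of Gutzwiller's problem were analyzed by Devaney \cite{Dev78}, and zero energy solutions of \eqref{eq;main} in \cite{BTV13}, \cite{BTV14} and \cite{HY18}. Positive energy is the subject of Yu's paper \cite{Yu25}. Our purpose is to give simpler proofs of its four theorems, whose numbering we keep. The first describes the possible final motions.

\begin{thm}\label{thm;asym}
Let $x$ be a solution of energy $h>0$ with maximal interval $(T^-,T^+)$.
\begin{enumerate}
\item[(a).] If $T^+<\infty$, then $x(t)\to0$ as $t\to T^+$.
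\item[(b).] If $T^+=\infty$, there are $s^+\in\bs$ and $b\in\rr^d$ such that, as $t\to\infty$, $\dot x(t)\to\sqrt{2h}\,s^+$ and
\[
x(t)-\sqrt{2h}\,ts^+=\begin{cases}
-\frac{\nabla U(s^+)}{2h}\log t+o(\log t),&\al=1;\\[1mm]
b-\frac{\nabla U(s^+)}{\al(1-\al)(2h)^{(1+\al)/2}}\,t^{1-\al}+o(t^{1-\al}),&\al\ne1.
\end{cases}
\]
\end{enumerate}
Reversing time gives the corresponding statements at $T^-$.
\end{thm}

\begin{rem}
The vector $b$ is omitted in \cite{Yu25}. For $\al<1$ the error term absorbs it. For $\al>1$ it is needed, as a translation of time shows.
\end{rem}

A solution as in (b) is \textbf{hyperbolic}, and it is \textbf{bi-hyperbolic} if also $T^-=-\infty$. The main results of \cite{Yu25} address two questions.
\begin{enumerate}
\item[(Q1):] \emph{Can one prescribe the energy, the starting point and the final direction?}
\item[(Q2):] \emph{Can one prescribe the energy and the directions at both ends?}
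\end{enumerate}

Both are approached by minimization, where the difficulty is that a minimizer may pass through the origin. Let $\phi_h$ be the distance on $\rr^d$ given by the Jacobi metric $2(h+U)|dx|^2$. For (Q1) the following inequality removes this difficulty.

\begin{prop}\label{prop;strict}
Under condition \eqref{U1}, $\phi_h(p,q)<\phi_h(p,0)+\phi_h(0,q)$ for all $p,q\ne0$.
\end{prop}

\begin{thm}\label{thm;hyper}
Assume \eqref{U1}, and let $h>0$, $x_0\in\rr^d$ and $s^+\in\bs$. Then \eqref{eq;main} has a solution of energy $h$ on $[0,\infty)$ with $x(0)=x_0$ and
\[ x(t)=\sqrt{2h}\,ts^++o(t),\quad t\to+\infty. \]
If $x_0=0$, the equation holds for $t>0$ and $x$ is continuous at $t=0$. Reversing time gives the corresponding solutions on $(-\infty,0]$.
\end{thm}

In \cite{Yu25} this conclusion is also asserted when \eqref{U1} is replaced by
\begin{equation}\tag{U2}\label{U2}
U\text{ is constant on some great circle of }\bs.
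\end{equation}
For $d=2$ this is a special case of \eqref{U1}. For $d\ge3$ the assertion is false, and this is the only case of the existence theorems of \cite{Yu25} that we do not recover.

\begin{prop}\label{prop;counter}
Let $d\ge3$, $\al\in(0,2)$, $h>0$ and $\ee_d=(0,\dots,0,1)$. There is a smooth potential satisfying \eqref{U0} and \eqref{U2} for which no solution of energy $h$ satisfies $x(0)=\ee_d$ and $x(t)/|x(t)|\to-\ee_d$ as $t\to+\infty$.
\end{prop}

For (Q2) we take $d=2$, identify $\rr^2$ with $\cc$, and put $\tilde U(\tht)=U(e^{i\tht})$.

\begin{thm}\label{thm;bi}
Let $d=2$, $|\tht_+-\tht_-|>\pi$ and
\[ \bar\al=2-\frac{4}{|\tht_+-\tht_-|+4\pi}\sqrt{\frac{U_{\min}}{U_{\max}}}. \]
For every $\al\in(\bar\al,2)$ and $h>0$, there is a solution $x=re^{i\tht}:\rr\to\cc$ of energy $h$ with
\[ \tht(t)\to\tht_\pm,\qquad x(t)=\sqrt{2h}\,|t|e^{i\tht_\pm}+o(|t|),\qquad t\to\pm\infty. \]
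\end{thm}

\begin{rem}
Theorem 1.3 of \cite{Yu25} asserts the existence of some $\bar\al(U,\tht_\pm)\in(0,2)$ under the additional condition (U3) that all global minima of $\tilde U$ are non-degenerate. On the value of the threshold, see Remark \ref{rem;BTV}.
\end{rem}

For Gutzwiller's problem every exponent $\al\in(0,2)$ is allowed.

\begin{thm}\label{thm;Gutz}
Let $d=2$ and assume \eqref{U1} with $m_2>m_1$. Let $s^\pm=s_1^\pm+is_2^\pm\in\bs$ satisfy $s^+\ne-s^-$ and $s_2^-s_2^+\le0$. If $s_2^-s_2^+=0$, assume also
\begin{equation}\tag{U4}\label{U4}
\frac{m_2}{m_1}>1+\frac{(2-\al)^2}{8\al}=\frac{(2+\al)^2}{8\al}.
\end{equation}
Then for every $h>0$ there is a solution $x:\rr\to\cc$ of energy $h$ with
\[ x(t)=\sqrt{2h}\,|t|s^\pm+o(|t|),\quad t\to\pm\infty. \]
\end{thm}

\begin{rem}
These pairs $s^\pm$ are exactly those of cases (i) and (ii) in \cite[Theorem 1.4]{Yu25}. There \eqref{U4} is assumed for all of them.
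\end{rem}

As in \cite{Yu25}, the solutions are limits of minimizers with receding endpoints. For the $n$-body problem this scheme appears in \cite{LYZ21} and \cite{Yu24}, following the theorem of Maderna and Venturelli \cite{MV20}, who also discuss the Jacobi distance. Forcing compactness by an angle larger than $\pi$ goes back to \cite{FT00}. Recently Lie and Yu \cite{LY26} gave short arguments in the Jacobi metric for scattering with $\al\ge2$. In that range collisions have infinite length, and the Jacobi length of a radial ray exceeds its free length by a bounded amount near infinity. Here the first property fails, and so does the second when $\al\le1$.

The simplification has three parts.
\begin{enumerate}
\item[(1).] To exclude collisions under \eqref{U1}, \cite{Yu25} shows that they are isolated, applies the Sundman estimates of \cite{BFT08} and the blow-up of \cite{FT04}, deforms the limiting homothetic solution, and transfers the deformation back. We find the collision direction from a Wronskian and translate the minimizer itself (Section \ref{sec;coll}).
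\item[(2).] The collision theorem of \cite{BTV13} is replaced by a comparison with a circular arc, and the index theorem of \cite{HY18} by one test function.
\item[(3).] A single comparison with straight line motion (Lemma \ref{lem;escape}) gives Theorem \ref{thm;asym}, the compactness of the minimizers and the directions of their limits.
\end{enumerate}
Besides calculus and basic facts on geodesics, we use only Maupertuis' principle and the existence of shortest paths. We neither need nor reprove the auxiliary result of \cite{Yu25} on fixed-time local minimizers.

\section{Asymptotic behavior of escaping solutions}

From now on $h>0$ is fixed, and
\[ \bt=1-\al/2\in(0,1),\qquad r=|x|,\qquad w(x)=\sqrt{2(h+U(x))}. \]
The angle between two nonzero vectors is written $\angle(\cdot,\cdot)\in[0,\pi]$. Since $\langle x,\nabla U\rangle=-\al U$, a solution of energy $h$ satisfies the Lagrange--Jacobi identity
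\begin{equation}\label{eq;LJ}
\frac{d^2}{dt^2}\,r^2=4h+2(2-\al)U(x)>4h.
\end{equation}
The following estimate is of a kind familiar in classical scattering theory.

\begin{lem}\label{lem;escape}
There is a constant $C_0=C_0(U,h)$ with the following property. If $x$ is a solution of energy $h$ on $[0,T)$, with $R=|x(0)|$ and $\om=\angle(x(0),\dot x(0))\le\pi/2$, then for $0\le t<T$,
\[
r(t)^2\ge R^2+2ht^2,\qquad \int_0^t|\ddot x|\le C_0R^{-\al},\qquad \angle(x(0),x(t))\le\om+C_0R^{-\al}.
\]
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq;LJ} and $\dot r(0)\ge0$. It gives $|\ddot x|\le C(R^2+2ht^2)^{-(1+\al)/2}$, and the integral of this bound over $[0,\infty)$ is $C_1R^{-\al}$. Hence the line $y(t)=x(0)+t\dot x(0)$ satisfies
\[ |x(t)-y(t)|\le C_1R^{-\al}t\le C_1(2h)^{-1/2}R^{-\al}|x(t)|. \]
For $t\ge0$ we have $y(t)\ne0$ and $\angle(x(0),y(t))\le\om$. The third inequality now follows from $\angle(x,y)\le\frac\pi2\big|\frac{x}{|x|}-\frac{y}{|y|}\big|\le\pi|x-y|/|x|$.
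\end{proof}

\begin{rem}\label{rem;lift}
Fix $R_0$ with $C_0R_0^{-\al}<\pi/2$. If $R\ge R_0$, then $\angle(x(0),x(t))$ never reaches $\pi$. For $d=2$ it therefore equals $|\tht(t)-\tht(0)|$, where $\tht$ is a continuous argument of $x$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm;asym}]
(a). The convex function $r^2$ has a limit in $[0,\infty]$ at $T^+$. If the limit is not zero, $\ddot x$ is bounded near $T^+$. Then $(x,\dot x)$ converges to a point with $x\ne0$ and the solution continues past $T^+$, a contradiction.

(b). By \eqref{eq;LJ}, $\dot r>0$ at some time, and Lemma \ref{lem;escape} applies from then on. So $r\to\infty$ and $\dot x$ has a limit $v$, with $|v|=\sqrt{2h}$ by conservation of energy. Write $v=\sqrt{2h}\,s^+$. As $x(t)/t\to v$, homogeneity gives $\ddot x=t^{-1-\al}(\nabla U(v)+o(1))$, whence
\[ \dot x(t)=v-\al^{-1}t^{-\al}\big(\nabla U(v)+o(1)\big). \]
Integrate once more and use $\nabla U(v)=(2h)^{-(1+\al)/2}\nabla U(s^+)$.
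\end{proof}

\section{Hyperbolic solutions with a prescribed starting point}

The Jacobi length of an absolutely continuous path $\gm$ in $\rr^d$ is $\LL(\gm)=\int_{\{\gm\ne0\}} w(\gm)|\gm'|$, and $\phi_h(p,q)$ is its infimum over the paths from $p$ to $q$. Clearly $\phi_h(p,q)\ge\sqrt{2h}\,|p-q|$. Moreover
\begin{equation}\label{eq;dist0}
\bt^{-1}\sqrt{2U_{\min}}\;|p|^{\bt}\le\phi_h(0,p)\le\bt^{-1}\sqrt{2U_{\max}+2h|p|^{\al}}\;|p|^{\bt}.
\end{equation}
The lower bound comes from $w|dx|\ge\sqrt{2U_{\min}}\,r^{-\al/2}|dr|$, and the upper bound from the radial segment. Thus $\phi_h$ is a length metric which induces the usual topology and has compact closed balls. In a complete, locally compact length space, any two points at finite distance are joined by a shortest path \cite[Theorem 2.5.23]{BBI01}.

\begin{dfn}
A path $\gm$, defined on an interval, is a \textbf{minimizer} if $\phi_h(\gm(\ell),\gm(\ell'))=|\ell-\ell'|$ for all $\ell,\ell'$.
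\end{dfn}

Two facts are immediate: pointwise limits of minimizers are minimizers, and a minimizer is injective, so it meets the origin at most once. Away from the origin it is a unit speed geodesic of $w^2|dx|^2$. By Maupertuis' principle, the change of parameter $dt=d\ell/w^2$ turns it into a solution of energy $h$.

Since $w^2\ge2h$, a finite length takes a finite time. On the other hand, \eqref{eq;dist0} shows that $|\gm(\ell)|\to\infty$ if $|\ell|\to\infty$. Then $w$ stays bounded, so an infinite length takes an infinite time.

\begin{lem}\label{lem;limit}
Let $s\in\bs$, and let $\gm_n:[0,L_n]\to\rr^d$ be minimizers with $\gm_n(0)$ bounded and $\gm_n(L_n)=ns$. Then a subsequence converges locally uniformly to a minimizer $\gm:[0,\infty)\to\rr^d$, and $\angle(\gm(\ell),s)\to0$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
We have $L_n\ge\sqrt{2h}(n-|\gm_n(0)|)\to\infty$, so the Arzel\`a--Ascoli theorem provides $\gm$. Theorem \ref{thm;asym}(b) applies to its tail and shows that $\om(\ell)=\angle(\gm(\ell),\gm'(\ell))\to0$.

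Fix $\ell>0$ with $|\gm(\ell)|>R_0$ and $\om(\ell)<\pi/2$. For large $n$ and parameters near $\ell$, the $\gm_n$ are unit speed geodesics in a fixed compact set not containing the origin. Their second derivatives are therefore bounded, so $\gm_n'(\ell)\to\gm'(\ell)$. Thus Lemma \ref{lem;escape} applies to $\gm_n$ from $\ell$ onwards. Its first inequality keeps $\gm_n$ away from the origin on $[\ell,L_n]$, and its third gives
\[ \angle(\gm_n(\ell),s)\le\angle(\gm_n(\ell),\gm_n'(\ell))+C_0|\gm_n(\ell)|^{-\al}. \]
Let $n\to\infty$, and then $\ell\to\infty$.
\end{proof}

The proof of Proposition \ref{prop;strict} is postponed to Section \ref{sec;coll}.

\begin{proof}[Proof of Theorem \ref{thm;hyper}]
Apply Lemma \ref{lem;limit} to minimizers from $x_0$ to $ns^+$. If the limit had $\gm(\ell)=0$ for some $\ell>0$, the nonzero points $p=\gm(0)$ and $q=\gm(2\ell)$ would violate Proposition \ref{prop;strict}. So $\gm$, parametrized by time, is a solution starting from $x_0$ with final direction $s^+$, and Theorem \ref{thm;asym} gives the expansion.
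\end{proof}

\begin{rem}
Condition \eqref{U1} entered only through Proposition \ref{prop;strict}. Under \eqref{U0} alone, in particular under \eqref{U2}, we obtain a motion with the prescribed data and at most one collision. It is a true solution whenever minimizers have no interior collisions.
\end{rem}

\section{Bi-hyperbolic solutions for general planar potentials}

Let $d=2$. We impose the topological constraint by working in a sector, which may be wider than $2\pi$.

\begin{dfn}
An angle $\psi$ is a \textbf{wall} if $\tilde U(\psi)=U_{\min}$, or if $\tilde U(2\psi-\tht)=\tilde U(\tht)$ for all $\tht$. For walls $\psi_1<\psi_2$, the \textbf{sector} $\Sigma=\Sigma(\psi_1,\psi_2)$ is the set of $(r,\tht)\in[0,\infty)\times[\psi_1,\psi_2]$, with $\{r=0\}$ collapsed to a point $0$. The length of a path in $\Sigma$ is the Jacobi length of its projection $re^{i\tht}$. The resulting distance $\phi_\Sigma$ defines the minimizers in $\Sigma$.
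\end{dfn}

We still have \eqref{eq;dist0} and $\phi_\Sigma(p,q)\ge\sqrt{2h}\,|r(p)-r(q)|$. So closed balls of $\Sigma$ are compact, and any two points are joined by a minimizer.

Away from $0$, a minimizer in $\Sigma$ projects to a geodesic even where it touches a wall $\psi$. Indeed, suppose a short planar competitor crosses the wall. On its outside part, replace $\tht$ by $\psi$ for a wall of the first kind, and by $2\psi-\tht$ for one of the second kind. This brings the competitor into $\Sigma$ without increasing its length, so the projection is locally shortest in the plane.

Consequently Lemma \ref{lem;limit} and its proof hold in $\Sigma$, with the angle between two points read as the absolute difference of their $\tht$-coordinates. Remark \ref{rem;lift} permits this reading, because the proof uses Lemma \ref{lem;escape} only for $R>R_0$.

\begin{prop}\label{prop;line}
If $\tht_\pm\in[\psi_1,\psi_2]$ and $|\tht_+-\tht_-|>\pi$, there is a minimizer $\gm=(r,\tht):\rr\to\Sigma$ with $\tht(\ell)\to\tht_\pm$ as $\ell\to\pm\infty$.
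\end{prop}

\begin{proof}
Let $\gm_n$ be a minimizer from $(n,\tht_-)$ to $(n,\tht_+)$, parametrized so that its smallest radius $\rho_n$ is attained at $\ell=0$. Suppose $\rho_n\ge R_0$. Then $\gm_n$ projects to a solution, along which $r^2$ is strictly convex with equal end values. So $\ell=0$ is an interior point, and there the velocity is orthogonal to the position. Applying Lemma \ref{lem;escape} and Remark \ref{rem;lift} in both time directions, we get
\[ |\tht_+-\tht_-|\le\pi+2C_0\rho_n^{-\al}. \]
Hence $\rho_n$ is bounded. Now apply Lemma \ref{lem;limit} to both halves of $\gm_n$, along a common subsequence. The whole limit path is a minimizer, being a limit of minimizers.
\end{proof}

If $\gm$ avoids $0$, then by Theorem \ref{thm;asym} it gives a bi-hyperbolic solution with directions $e^{i\tht_\pm}$. So for Theorems \ref{thm;bi} and \ref{thm;Gutz} it only remains to choose the sector and exclude a collision.

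\begin{proof}[Proof of Theorem \ref{thm;bi}]
Let $[\psi_1,\psi_2]$ be the smallest interval containing $\tht_\pm$ whose endpoints are global minima of $\tilde U$. Its length is at most $\Theta=|\tht_+-\tht_-|+4\pi$. Suppose that the minimizer of Proposition \ref{prop;line} passes through $0$. For any $\rho>0$, take points $p$ and $q$ of radius $\rho$ on it, one before and one after the collision. By \eqref{eq;dist0} and comparison with the circular arc from $p$ to $q$,
\[
2\bt^{-1}\sqrt{2U_{\min}}\,\rho^{\bt}\le\phi_\Sigma(p,0)+\phi_\Sigma(0,q)=\phi_\Sigma(p,q)\le\Theta\sqrt{2U_{\max}+2h\rho^{\al}}\,\rho^{\bt}.
\]
Dividing by $\rho^\bt$ and letting $\rho\to0$ gives $4/(2-\al)\le\Theta\sqrt{U_{\max}/U_{\min}}$. This says $\al\le\bar\al$, a contradiction.
\end{proof}

\begin{rem}\label{rem;BTV}
Our $\bar\al$ is explicit but not optimal. The proof in \cite{Yu25} uses the implicitly defined threshold of \cite{BTV13}, above which fixed-time action minimizers in the sector are collision-free, provided (U3) holds. That paper also bounds its threshold in terms of $U_{\min}/U_{\max}$, by phase plane analysis. Our minimizers, parametrized by time, minimize the action by \eqref{eq;action} below. So Proposition \ref{prop;line} gives that threshold too, if one quotes \cite{BTV13} in place of the comparison above.
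\end{rem}

\section{Excluding collisions in Gutzwiller's problem}\label{sec;coll}

In this section $d\ge2$ and \eqref{U1} holds. Put $\me{x,y}=\sum m_ix_iy_i$ and $\|x\|=\me{x,x}^{1/2}$. Then $U=\|x\|^{-\al}$, and \eqref{eq;main} reads
\begin{equation}\label{eq;linear}
\ddot x_i=-m_iQ\,x_i,\qquad Q(t)=\al\|x(t)\|^{-\al-2}>0.
\end{equation}
The coordinates solve linear equations with proportional coefficients, so they can be compared as in Sturm's theorem.

\begin{lem}\label{lem;direction}
For every $p\ne0$ there is a minimizer $\gm$ from $\gm(0)=0$ to $p$ such that $a=\lim_{\ell\to0^+}\gm(\ell)/|\gm(\ell)|$ exists. Moreover, if the $j$-th coordinate of $\gm$ is not identically zero, then $a_i=0$ whenever $m_i<m_j$.
\end{lem}

\begin{proof}
By symmetry we may assume that all $p_i\ge0$. Take any minimizer from $0$ to $p$ and replace each coordinate by its absolute value, which preserves the length and the endpoints. Let $x:[0,T]\to\rr^d$ be the resulting minimizer, parametrized by time. By \eqref{eq;linear} each $x_i\ge0$ is concave, so it is either identically zero or positive on $(0,T)$.

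Among the coordinates that are not identically zero, choose $x_j$ with the largest $m_j$. It suffices to prove the lemma for this $j$. For any $i$, the Wronskian $W=\dot x_ix_j-x_i\dot x_j$ satisfies
\[ \dot W=(m_j-m_i)Q\,x_ix_j\ge0,\qquad |W|\le|x|\,w(x)\to0\ \text{ as }t\to0^+. \]
Hence $W\ge0$, so $x_i/x_j$ is nondecreasing and has a limit $c_i\in[0,\infty)$ as $t\to0^+$. Since $c_j=1$, the direction of $x$ tends to $a=c/|c|$.

By concavity, $\dot x_i(0^+)=\lim_{t\to0^+}x_i(t)/t\in[0,\infty]$. If $\dot x_j(0^+)$ were finite, all $\dot x_i(0^+)=c_i\dot x_j(0^+)$ would be finite, whereas $|\dot x|=w(x)\to\infty$. Thus $\dot x_j\to\infty$, while $x_i,x_j\to0$. Two applications of l'H\^opital's rule, starting from the right, give
\[ c_i=\lim_{t\to0^+}\frac{x_i}{x_j}=\lim_{t\to0^+}\frac{\dot x_i}{\dot x_j}=\lim_{t\to0^+}\frac{\ddot x_i}{\ddot x_j}=\frac{m_i}{m_j}\,c_i. \]
So $c_i=0$ when $m_i<m_j$.
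\end{proof}

Next we move the end of the minimizer off the origin. Translating a collision arc is a standard device, see \cite{Mc02}. The sign condition below is the one used for homothetic solutions in \cite{Yu25}, where the deformation is credited to Montgomery. The point here is that the rough bound \eqref{eq;dist0} is enough to apply it to the minimizer directly.

\begin{lem}\label{lem;shift}
Let $p$, $\gm$ and $a$ be as in Lemma \ref{lem;direction}. If $\sg\ne0$ and $\me{\sg,a}\ge0$, then $\phi_h(\ep\sg,p)<\phi_h(0,p)$ for all sufficiently small $\ep>0$.
\end{lem}

\begin{proof}
Normalize $\|\sg\|=1$ and put $\rho(\ell)=\|\gm(\ell)\|$. Since $\phi_h(0,\gm(\ell))=\ell$, \eqref{eq;dist0} gives constants $0<k\le K$ with
\[ k\ell^{1/\bt}\le\rho(\ell)\le K\ell^{1/\bt} \]
along $\gm$. Let $0<\eta\le k/(6K)$ be a number to be fixed below. Choose $\dl>0$ such that $U(\gm)\ge h$ and $\me{\sg,\gm}\ge-\eta\rho$ on $(0,\dl]$. The translate $\gm+\ep\sg$ of $\gm|_{[0,\dl]}$ has length $\int_0^\dl g\,d\ell$, where
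\[ g=\frac{w(\gm+\ep\sg)}{w(\gm)}=\left(\frac{h+\|\gm+\ep\sg\|^{-\al}}{h+\rho^{-\al}}\right)^{1/2}. \]
We split the integral at $\ell_\ep=(\ep/(3K))^{\bt}$, which is less than $\dl$ for small $\ep$.

For $0<\ell\le\ell_\ep$ we have $\rho\le\ep/3$, so $\|\gm+\ep\sg\|\ge2\rho$. As $\rho^{-\al}\ge h$,
\[ g\le\big((1+2^{-\al})/2\big)^{1/2}=:1-\kp,\qquad\kp>0. \]

For $\ell_\ep\le\ell\le\dl$ put $z=\eta\ep/\rho$, so that $z\le(3K\eta/k)(\ell_\ep/\ell)^{1/\bt}\le1/2$. By the Cauchy--Schwarz inequality, $\|\gm+\ep\sg\|\ge\me{\gm+\ep\sg,\gm}/\rho\ge(1-z)\rho$. Therefore
\[ g\le(1-z)^{-\al/2}\le1+2z. \]

Adding the two parts,
\[
\int_0^\dl(g-1)\,d\ell\le-\kp\ell_\ep+\frac{6K\eta}{k}\int_{\ell_\ep}^\infty\Big(\frac{\ell_\ep}{\ell}\Big)^{1/\bt}d\ell=\Big(-\kp+\frac{6K\bt}{k(1-\bt)}\,\eta\Big)\ell_\ep.
\]
Fix $\eta$ so small that the bracket is negative. This also fixes $\dl$. The translation then saves a positive multiple of $\ep^\bt$, while the segment from $\gm(\dl)+\ep\sg$ back to $\gm(\dl)$ costs $O(\ep)$. Since $\bt<1$, continuing along $\gm$ gives a path from $\ep\sg$ to $p$ that is shorter than $\gm$ for all small $\ep$.
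\end{proof}

\begin{proof}[Proof of Proposition \ref{prop;strict}]
Let $a$ and $a'$ be the directions given by Lemma \ref{lem;direction} for $p$ and $q$. As $d\ge2$, there is $\sg\ne0$ with $\me{\sg,a}=0$, and after a change of sign $\me{\sg,a'}\ge0$. For small $\ep$, Lemma \ref{lem;shift} gives
\[ \phi_h(p,q)\le\phi_h(p,\ep\sg)+\phi_h(\ep\sg,q)<\phi_h(p,0)+\phi_h(0,q).\qedhere \]
\end{proof}

\section{Bi-hyperbolic solutions for Gutzwiller's problem}

Let $d=2$ and assume \eqref{U1} with $m_2>m_1$. We show that the single choice $\sg=-1\in\cc$ works for all the points we need. That \eqref{U4} destroys minimality along the real axis is known from Morse index computations (\cite{HY18}; see also \cite{BS08}). We only need the case of a straight segment, which is elementary.

\begin{lem}\label{lem;left}
Let $p\ne0$. If $p\notin\rr$ or \eqref{U4} holds, then $\phi_h(-\ep,p)<\phi_h(0,p)$ for all sufficiently small $\ep>0$.
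\end{lem}

\begin{proof}
Let $x:[0,T]\to\cc$ be the minimizer of Lemma \ref{lem;direction}, parametrized by time. If $x_2\not\equiv0$, then $a_1=0$ and Lemma \ref{lem;shift} applies with $\sg=-1$. It remains to show that $x_2\equiv0$ is impossible under \eqref{U4}.

If $x_2\equiv0$, then $\dot r=(2h+2m_1^{-\al/2}r^{-\al})^{1/2}$. Hence $r^{2+\al}\sim\ey(2+\al)^2m_1^{-\al/2}t^2$ as $t\to0^+$, and
\[ \lim_{t\to0^+}t^2m_2Q(t)=\frac{2\al}{(2+\al)^2}\,\frac{m_2}{m_1}>\frac14 \]
by \eqref{U4}. Choose $\nu>0$ and $\tau\in(0,T)$ with $m_2Q>(\frac14+\nu^2)t^{-2}$ on $(0,\tau)$. The function $\sqrt t\,\sin(\nu\log t)$ solves $\ddot y+(\frac14+\nu^2)t^{-2}y=0$. Let $y$ equal this function between two of its consecutive zeros in $(0,\tau)$, and let $y=0$ elsewhere. Integration by parts gives $\int(\dot y^2-m_2Qy^2)\,dt<0$.

Since $w|\dot\xi|\le\ey(|\dot\xi|^2+w^2)$, every path $\xi$ satisfies
\begin{equation}\label{eq;action}
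\LL(\xi)\le\int\Big(\ey|\dot\xi|^2+U(\xi)+h\Big)dt,
\end{equation}
with equality when $\xi$ has energy $h$. So for small $\lambda>0$,
\[ \LL(x+i\lambda y)\le\LL(x)+\frac{\lambda^2}{2}\int(\dot y^2-m_2Qy^2)\,dt+O(\lambda^4)<\LL(x), \]
which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;Gutz}]
The problem is symmetric in both axes. After a reflection in the real axis if necessary, $s^\pm=e^{i\tht_\pm}$ with $\tht_-\in[0,\pi]$ and $\tht_+\in[\pi,2\pi]$. Since $s^+\ne-s^-$, we have $\tht_+-\tht_-\ne\pi$. Reflection in the imaginary axis sends $(\tht_-,\tht_+)$ to $(\pi-\tht_-,3\pi-\tht_+)$, whose difference is $2\pi-(\tht_+-\tht_-)$. So we may assume $\tht_+-\tht_->\pi$.

The angles $0$ and $2\pi$ are walls. Let $\gm$ be the minimizer in $\Sigma=\Sigma(0,2\pi)$ given by Proposition \ref{prop;line}, and suppose that it passes through $0$. Take points $p$ and $q$ on $\gm$, one before and one after the collision, with projections $\hat p,\hat q\in\cc\setminus\{0\}$. If $s_2^-s_2^+\ne0$, take them so far out that $\hat p,\hat q\notin\rr$. Then Lemma \ref{lem;left} applies to $\hat p$ and $\hat q$ in all cases.

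The sector consists of the closed half-planes $\{\tht\le\pi\}$ and $\{\tht\ge\pi\}$, and the point $z_\ep=(\ep,\pi)$ lies in both. Any planar path from $\hat p$ to $-\ep$ can be folded by $x_2\mapsto\pm|x_2|$ into a half-plane containing $p$, with no change of length. Hence for small $\ep$,
\[ \phi_\Sigma(p,z_\ep)\le\phi_h(\hat p,-\ep)<\phi_h(\hat p,0)\le\phi_\Sigma(p,0), \]
and likewise for $q$. Adding, we get $\phi_\Sigma(p,q)<\phi_\Sigma(p,0)+\phi_\Sigma(0,q)$, which is impossible along a minimizer. So $\gm$ avoids $0$ and gives the required solution.
\end{proof}

\section{A counterexample under condition (U2)}

The case \eqref{U2} of \cite[Theorem 1.2]{Yu25} rests on the statement, attributed there to \cite{BFT08}, that \eqref{U2} alone makes minimizers collision-free. Potentials with colliding minimizers are known from \cite{BTV13} and \cite{Mont18}. For a counterexample we have to exclude all solutions, minimizing or not. We use McGehee's scaled velocities, as in \cite{Dev78}, and the function $\Gamma$ of \cite[Section 2]{Yu25}.

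\begin{proof}[Proof of Proposition \ref{prop;counter}]
Fix $N>1+4(1+h)/\bt^2$. Let $U|_{\bs}$ be smooth and positive, with $U(\pm\ee_d)=1$ and $U=N$ on the band $\{s\in\bs:|s_d|\le1/2\}$. As $d\ge3$, the band contains a great circle, so \eqref{U2} holds.

Suppose that $x=rs$, $s\in\bs$, is a solution of energy $h$ with $x(0)=\ee_d$ and $s(t)\to-\ee_d$. Put
\[ v=r^{\al/2}\dot r,\qquad u=r^{1+\al/2}|\dot s|,\qquad \Gamma=\ey u^2-U(s)=hr^{\al}-\ey v^2, \]
where the last equality is the energy relation. From $\ddot r=r|\dot s|^2-\al r^{-1-\al}U(s)$ we find
\begin{equation}\label{eq;vG}
\dot v=r^{-1-\al/2}(\bt u^2+\al hr^{\al})\ge\bt u|\dot s|,\qquad \dot\Gamma=-\bt uv|\dot s|.
\end{equation}
So $v$ increases, and it is eventually positive because $r\to\infty$. Let $t_*\ge0$ be the first time with $v\ge0$. Then $\Gamma$ is nondecreasing on $[0,t_*]$ and nonincreasing afterwards, and $\Gamma(t_*)\le hr(t_*)^\al\le h$. Since $\Gamma\ge-U(s)$, both $\Gamma(0)$ and $\lim_{t\to\infty}\Gamma(t)$ are at least $-1$. Therefore
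\begin{equation}\label{eq;var}
\Gamma\ge-1\ \text{ on }[0,\infty),\qquad \int_0^\infty|\dot\Gamma|\,dt\le2(1+h).
\end{equation}

Let $J$ be a compact time interval on which $s$ stays in the band and crosses it. On $J$ we have $u^2=2(\Gamma+N)$, so $u\ge u_0:=\sqrt{2(N-1)}$. The arclength $\lambda(t)$ of $s$ increases by at least $1$ over $J$. Let $t_1$ be the point of $J$ where $|v|$ is smallest. By \eqref{eq;vG}, $|v(t)|\ge\bt u_0|\lambda(t)-\lambda(t_1)|$ on $J$, and hence
\[
\int_J|\dot\Gamma|\,dt\ge\bt^2u_0^2\int_J|\lambda(t)-\lambda(t_1)|\,\dot\lambda(t)\,dt\ge\frac{\bt^2u_0^2}{4}=\frac{\bt^2(N-1)}{2}>2(1+h).
\]
This contradicts \eqref{eq;var}.
\end{proof}

\end{document}
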